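\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\one}{\boldsymbol{1}}

\title{The conjectures of Frankl and Snevily hold up to a factor of \(e/2\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Several conjectures, due mainly to Frankl and to Snevily, predict that a Sperner family \(\cF\subseteq2^{[n]}\) with \(s\) permitted differences, or with \(s\) permitted intersection sizes, has at most \(\binom{n}{s}\) members. The known general bounds miss this value by a factor that is unbounded over the natural range \(n\ge2s-1\). We prove two bounds that need neither a large ground set nor any assumption on the permitted values.
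\begin{enumerate}
\item For all \(n\ge2s-1\), we have \(\abs{\cF}\le\frac{e}{2}\binom{n}{s}\) and \(\abs{\cF}<\binom{n+1}{s}\). This holds for differences, for intersections, for systems of set pairs, and for the modular versions of these problems.
\item For differences, over the integers or modulo a prime, we have \(\abs{\cF}\le\binom{n}{s}+\binom{n}{s-3}+\binom{n}{s-6}+\cdots\) for all \(n\ge2s\).
\end{enumerate}
The first result rests on a new family of inequalities, whose two extreme members are the Frankl--Wilson bound and the LYM inequality.
\end{abstract}

\section{Introduction}
We write \([n]=\{1,\ldots,n\}\), and we set \(\binom{m}{j}=0\) unless \(0\le j\le m\). A family \(\cF\subseteq2^{[n]}\) is Sperner if none of its members contains another. Such a family has at most \(\binom{n}{\lfloor n/2\rfloor}\) members~\cite{S}, and it satisfies the LYM inequality \(\sum_{A\in\cF}\binom{n}{\abs{A}}^{-1}\le1\), which is proved by averaging over chains~\cite{Lubell}. Bounds of a different kind come from linear algebra. A family with \(s\) intersection sizes has at most \(\binom{n}{s}\) members if it is uniform, by the theorem of Ray-Chaudhuri and Wilson~\cite{RCW}, and at most \(\sum_{i=0}^{s}\binom{n}{i}\) members in general, by the theorem of Frankl and Wilson~\cite{FW}.

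It has long been expected that the Sperner property can take the place of uniformity in the first of these two theorems. We collect four forms of this expectation. They are stated for \(n\ge2s-1\), since below that range a middle level of the cube is larger than \(\binom{n}{s}\).

\begin{conj}\label{conj:main}
Let \(s\ge1\) and \(n\ge2s-1\), and let \(L\) be a set of \(s\) nonnegative integers. A family \(\cF\subseteq2^{[n]}\) has at most \(\binom{n}{s}\) members if it satisfies one of the following conditions.
\begin{enumerate}[\upshape(a)]
\item We have \(0\notin L\), and \(\abs{A\setminus B}\in L\) for all distinct \(A,B\in\cF\).
\item The family \(\cF\) is Sperner, and \(\abs{A\cap B}\in L\) for all distinct \(A,B\in\cF\).
\item Modulo some prime \(p\), we have \(\abs{A}\notin L\) for all \(A\in\cF\), and \(\abs{A\cap B}\in L\) for all distinct \(A,B\in\cF\).
\item We have \(0\notin L\), and every \(A\in\cF\) has a subset \(A^{*}\) such that \(\abs{A^{*}\setminus B}\in L\) for all \(B\in\cF\setminus\{A\}\).
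\end{enumerate}
\end{conj}

Part (a) goes back to Frankl~\cite{F85} and is usually stated for large \(n\). Snevily~\cite{Sn95} conjectured (b) when all set sizes exceed \(\max L\), and the form for Sperner families appears in the work of Gao, Liu, and Xu~\cite{GLX}. Parts (c) and (d) are also due to Snevily~\cite{Sn94,Sn95,Sn03}. The latter is usually phrased in terms of the pairs \((A^{*},[n]\setminus A)\), which form a Bollob\'as system with cross-intersection sizes in \(L\). Conditions (a) and (d) can also be read modulo a prime \(p\), provided that \(L\) contains no multiple of \(p\).

Ge, Xu, and Zhao~\cite{GXZ} recently proved (a) for \(L=[s]\) and all \(n\ge2s-1\). For fixed \(L\ne[s]\) and \(n\to\infty\), they obtained a bound smaller by a constant factor. Results for other special cases can be found in~\cite{GLX,XY}. For arbitrary \(L\), \(n\), and \(s\), the published bounds known to us are no better than
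\begin{equation}\label{eq:old}
\abs{\cF}\le\sum_{i=0}^{s}\binom{n-1}{i}=\binom{n}{s}+\binom{n}{s-2}+\binom{n}{s-4}+\cdots;
\end{equation}
see Snevily~\cite{Sn94,Sn03}, Chen and Liu~\cite{CL}, and Liu and Liu~\cite{LL}. This does not determine the order of magnitude. For example, when \(n=2s+\lfloor s^{2/3}\rfloor\), the right side of \eqref{eq:old} has order \(s^{1/3}\binom{n}{s}\), and Sperner's bound is larger still. Our main theorem gives the order of magnitude in all four problems at once, for every choice of the parameters.

\begin{theorem}\label{thm:main}
Let \(s\ge1\) and \(n\ge2s-1\). Suppose that \(\cF\subseteq2^{[n]}\) satisfies one of the conditions \textup{(a)--(d)}, where \textup{(a)} and \textup{(d)} may be read modulo a prime. Then
\[
\abs{\cF}\le\frac{e}{2}\binom{n}{s}\qquad\text{and}\qquad\abs{\cF}<\binom{n+1}{s}.
\]
\end{theorem}

Thus Conjecture~\ref{conj:main} is true up to a factor of \(e/2<1.36\), and also up to one point of the ground set. We do not reach the conjectured constant \(1\). For \(n\ge3s\) both estimates already follow from \eqref{eq:old}, so the new range is \(2s+2\le n<3s\). There the proof has to use chains and linear algebra together.

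Only one feature of the conditions (a)--(d) is needed. Write \(\one_{A}\) for the characteristic vector of \(A\). We call \(\cF\) \emph{\(s\)-local} over a field \(\FF\) if for every \(A\in\cF\) there is a polynomial \(f_{A}\) over \(\FF\) of degree at most \(s\), \emph{involving only the variables \(x_{i}\) with \(i\in A\)}, such that \(f_{A}(\one_{A})\ne0\) and \(f_{A}(\one_{B})=0\) for every other \(B\in\cF\). The families in Theorem~\ref{thm:main} are \(s\)-local, and we deduce that theorem from the following inequality.

\begin{theorem}\label{thm:lym}
Let \(\cF\subseteq2^{[n]}\) be \(s\)-local over some field. Then, for every integer \(0\le w\le n\),
\[
\sum_{A\in\cF}\binom{n}{\abs{A}}^{-1}\sum_{t=0}^{w}\binom{n-w}{\abs{A}-t}\le\sum_{i=0}^{s}\binom{n-w}{i}.
\]
\end{theorem}

The case \(w=0\) is the Frankl--Wilson bound, the case \(w=1\) is \eqref{eq:old}, and the case \(w=n\) is the LYM inequality. Theorem~\ref{thm:main} comes from an intermediate value of \(w\).

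Frankl's condition (a) is invariant under taking complements. This extra symmetry removes the term \(\binom{n}{s-2}\) from \eqref{eq:old}. Put \(\cF^{c}=\{[n]\setminus A:A\in\cF\}\).

\begin{theorem}\label{thm:differences}
Let \(n\ge2s\), and suppose that both \(\cF\subseteq2^{[n]}\) and \(\cF^{c}\) are \(s\)-local over a field \(\FF\). Then
\[
\abs{\cF}\le\binom{n}{s}+\binom{n}{s-3}+\binom{n}{s-6}+\cdots.
\]
In particular, this bound holds under condition \textup{(a)}, over the integers or modulo any prime. It also holds if \(s+1\) is a prime power that divides none of the numbers \(\abs{A\setminus B}\) with \(A,B\in\cF\) distinct.
\end{theorem}

This improves \eqref{eq:old} for all \(s\ge2\) and \(n\ge2s\). It gives the conjectured bound when \(s\le2\), and it exceeds that bound by one when \(s=3\).

The polynomials we start from are the standard ones~\cite{ABS,F85}. The idea of saving one variable underlies the known proofs of \eqref{eq:old}, and our averaging step follows Lubell~\cite{Lubell}. The new point is that a whole block of variables can be saved on the members whose traces on that block lie in a chain. The induction for Theorem~\ref{thm:differences} is a linear analogue of the analysis of traces of Sperner families by Anstee, R\'onyai, and Sali~\cite{ARS}.

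\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:lym}}
We first check that the families under consideration are local.

\begin{lemma}\label{lem:local}
Every family in Theorem~\ref{thm:main} is \(s\)-local, over \(\mathbb{Q}\) in the integer cases and over \(\FF_{p}\) in the modular cases. Every \(s\)-local family is Sperner.
\end{lemma}

\begin{proof}
Condition (a) is the case \(A^{*}=A\) of (d). For (b), (c), and (d), respectively, let \(f_{A}\) be
\[
\prod_{\ell\in L,\ \ell<\abs{A}}\Bigl(\sum_{i\in A}x_{i}-\ell\Bigr),\qquad
\prod_{\ell\in L}\Bigl(\sum_{i\in A}x_{i}-\ell\Bigr),\qquad
\prod_{\ell\in L}\Bigl(\sum_{i\in A^{*}}(1-x_{i})-\ell\Bigr).
\]
Each has degree at most \(s\), uses only variables indexed by \(A\), and is nonzero at \(\one_{A}\). At \(\one_{B}\) the inner sums equal \(\abs{A\cap B}\), \(\abs{A\cap B}\), and \(\abs{A^{*}\setminus B}\). Hence some factor vanishes when \(B\in\cF\setminus\{A\}\). In case (b) this uses \(\abs{A\cap B}<\abs{A}\), which holds because \(\cF\) is Sperner.

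If \(A\subseteq B\) are members of an \(s\)-local family, then \(f_{A}(\one_{B})=f_{A}(\one_{A})\ne0\), so \(A=B\).
\end{proof}

\subsection{Averaging over partial chains}
Let \(\boldsymbol{z}=(z_{1},\ldots,z_{w})\) be a sequence of distinct elements of \([n]\). Put \(C_{t}=\{z_{1},\ldots,z_{t}\}\) for \(0\le t\le w\), put \(W=C_{w}\), and define
\[
\cF_{\boldsymbol{z}}=\{A\in\cF:A\cap W=C_{t}\text{ for some }0\le t\le w\}.
\]

\begin{prop}\label{prop:chain}
If \(\cF\) is \(s\)-local, then \(\abs{\cF_{\boldsymbol{z}}}\le\sum_{i=0}^{s}\binom{n-w}{i}\).
\end{prop}

\begin{proof}
List \(\cF_{\boldsymbol{z}}=\{A_{1},\ldots,A_{m}\}\) so that \(A_{1}\cap W\subseteq\cdots\subseteq A_{m}\cap W\). Let \(h_{i}\) be obtained from \(f_{A_{i}}\) by substituting \(x_{v}=1\) for all \(v\in W\). We regard \(h_{i}\) as a function on \(\{0,1\}^{n}\).

Suppose that \(i\le j\). If \(v\in W\) and \(x_{v}\) occurs in \(f_{A_{i}}\), then \(v\in A_{i}\cap W\subseteq A_{j}\). The substitution therefore does not change the value at \(\one_{A_{j}}\), that is,
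\[
h_{i}(\one_{A_{j}})=f_{A_{i}}(\one_{A_{j}}).
\]
This value is zero for \(i<j\) and nonzero for \(i=j\). Given a nontrivial combination \(\sum_{i}c_{i}h_{i}\), take the largest \(j\) with \(c_{j}\ne0\). The value of the combination at \(\one_{A_{j}}\) is \(c_{j}h_{j}(\one_{A_{j}})\ne0\). Thus \(h_{1},\ldots,h_{m}\) are linearly independent.

On \(\{0,1\}^{n}\), each \(h_{i}\) is a combination of the monomials \(\prod_{v\in T}x_{v}\) with \(T\subseteq[n]\setminus W\) and \(\abs{T}\le s\). Counting these monomials gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lym}]
Choose \(\boldsymbol{z}\) uniformly at random. For each fixed \(\boldsymbol{z}\), exactly \(\sum_{t=0}^{w}\binom{n-w}{r-t}\) sets of size \(r\) meet \(W\) in one of \(C_{0},\ldots,C_{w}\). By symmetry, all sets of size \(r\) are equally likely to do so. Hence a member of \(\cF\) of size \(r\) lies in \(\cF_{\boldsymbol{z}}\) with probability \(\binom{n}{r}^{-1}\sum_{t=0}^{w}\binom{n-w}{r-t}\). The left side of the claimed inequality is thus the expectation of \(\abs{\cF_{\boldsymbol{z}}}\), and Proposition~\ref{prop:chain} completes the proof.
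\end{proof}

\subsection{Choosing the length of the chain}
To compare the two sides of Theorem~\ref{thm:lym}, we expand them in the same way. Write \((x)_{k}=x(x-1)\cdots(x-k+1)\), with \((x)_{0}=1\), and put
\[
g_{k}(x)=2^{k-1}\frac{(x)_{k}}{(n)_{k}}\qquad(0\le k\le n).
\]
For an integer \(0\le r\le n\), we have
\begin{equation}\label{eq:g}
\binom{n}{r}g_{k}(r)=2^{k-1}\binom{n-k}{r-k}\qquad\text{and}\qquad\binom{n}{r}g_{k}(n-r)=2^{k-1}\binom{n-k}{r}.
\end{equation}

\begin{lemma}\label{lem:identities}
For all integers \(0\le r,s,w\le n\),
\begin{align}
2^{w}\sum_{t=0}^{w}\binom{n-w}{r-t}&=\binom{n}{r}\sum_{k=0}^{w}\bigl(g_{k}(r)+g_{k}(n-r)\bigr),\label{eq:left}\\
2^{w}\sum_{i=0}^{s}\binom{n-w}{i}&=\binom{n}{s}\Bigl(\sum_{k=0}^{s}g_{k}(s)+\sum_{k=0}^{w}g_{k}(n-s)\Bigr).\label{eq:right}
\end{align}
\end{lemma}

\begin{proof}
Identity \eqref{eq:left} holds for \(w=0\), since \(g_{0}=1/2\). For \(w\ge1\), Pascal's rule gives
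\[
2\sum_{t=0}^{w}\binom{n-w}{r-t}-\sum_{t=0}^{w-1}\binom{n-w+1}{r-t}=\binom{n-w}{r-w}+\binom{n-w}{r}.
\]
Multiplying by \(2^{w-1}\) and using \eqref{eq:g}, we see that both sides of \eqref{eq:left} grow by the same amount from \(w-1\) to \(w\). This proves \eqref{eq:left}.

In the same way,
\[
2\sum_{i=0}^{s}\binom{n-w}{i}-\sum_{i=0}^{s}\binom{n-w+1}{i}=\binom{n-w}{s}
\]
shows that the difference between the two sides of \eqref{eq:right} does not depend on \(w\). For \(w=n\) the left side is \(2^{n}\). So is the right side, by \eqref{eq:left} with \(w=n\) and \(r=s\), because \(g_{k}(s)=0\) for \(k>s\).
\end{proof}

Until the end of the next proof, assume that \(s\ge1\) and \(n\ge2s+2\). Define
\[
\theta_{k}=\frac{n-2s}{n-2k},\qquad b_{k}=\prod_{i=0}^{k-1}\frac{n-2i}{n-i}\qquad(0\le k\le s),
\]
and
\[
a_{k}=\prod_{i=0}^{k-1}(1-\theta_{i}),\qquad M_{k}=\prod_{i=0}^{k-1}(1+\theta_{i})\qquad(0\le k\le s+1).
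\]
Then \(0<\theta_{0}<\cdots<\theta_{s}=1\) and \(b_{0}\ge\cdots\ge b_{s}>0\). Since \(1-\theta_{i}=\frac{2(s-i)}{n-2i}\) and \(1+\theta_{i}=\frac{2(n-s-i)}{n-2i}\), for \(0\le k\le s\) we have
\begin{equation}\label{eq:products}
2g_{k}(n/2)=b_{k},\qquad2g_{k}(s)=b_{k}a_{k},\qquad2g_{k}(n-s)=b_{k}M_{k}.
\end{equation}
The constant \(e\) enters through the following proposition. It is a discrete, weighted form of the identity \(\int_{0}^{\infty}e^{-y}\,\mathrm{d}y+\int_{0}^{1}e^{y}\,\mathrm{d}y=e\).

\begin{prop}\label{prop:choice}
There is an integer \(0\le w\le s\) such that
\[
\sum_{k=0}^{s}b_{k}a_{k}+\sum_{k=0}^{w}b_{k}M_{k}\le e\sum_{k=0}^{w}b_{k}.
\]
\end{prop}

\begin{proof}
We have \(M_{0}=1\). Also \(\theta_{s}=1\) and \(\theta_{s-1}=\frac{n-2s}{n-2s+2}\ge\frac12\), so \(M_{s+1}\ge3\). Hence we can choose \(0\le w\le s\) with \(M_{w}\le e<M_{w+1}\). Put
\[
d_{k}=\begin{cases}e-M_{k}-a_{k},&0\le k\le w,\\-a_{k},&w<k\le s.\end{cases}
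\]
Our goal is \(\sum_{k=0}^{s}b_{k}d_{k}\ge0\). We first prove this with the weights \(\theta_{k}\) in place of \(b_{k}\).

\begin{claim}\label{clm:theta}
We have \(\sum_{k=0}^{s}\theta_{k}d_{k}\ge0\).
\end{claim}

\begin{poc}
Note that \(\theta_{k}M_{k}=M_{k+1}-M_{k}\) and \(\theta_{k}a_{k}=a_{k}-a_{k+1}\), where \(M_{0}=a_{0}=1\) and \(a_{s+1}=0\). Writing \(M=M_{w}\) and telescoping, we get
\[
\sum_{k=0}^{s}\theta_{k}d_{k}=e\sum_{k=0}^{w}\theta_{k}-M_{w+1}=e\sum_{k=0}^{w-1}\theta_{k}-M+(e-M)\theta_{w}.
\]
Two applications of \(\ln y\le y-1\) give
\[
\sum_{k=0}^{w-1}\theta_{k}\ge\ln M=1-\ln\frac{e}{M}\ge2-\frac{e}{M}.
\]
The choice of \(w\) gives \(e-M\ge0\) and \(\theta_{w}>(e-M)/M\). Therefore
\[
\sum_{k=0}^{s}\theta_{k}d_{k}\ge2e-\frac{e^{2}}{M}-M+\frac{(e-M)^{2}}{M}=0.\qedhere
\]
\end{poc}

\begin{claim}\label{clm:sign}
There is an index \(0\le j\le s\) such that \(d_{k}\ge0\) for \(k\le j\) and \(d_{k}\le0\) for \(k>j\).
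\end{claim}

\begin{poc}
For \(0\le k\le s\), we have \((M_{k+1}+a_{k+1})-(M_{k}+a_{k})=\theta_{k}(M_{k}-a_{k})\ge0\). Hence \(d_{0}\ge d_{1}\ge\cdots\ge d_{w}\). The claim follows, since \(d_{0}=e-2>0\) and \(d_{k}\le0\) for \(k>w\).
\end{poc}

The numbers \(\gamma_{k}=b_{k}/\theta_{k}\) are positive and decreasing. By Claim~\ref{clm:sign}, we have \((\gamma_{k}-\gamma_{j})d_{k}\ge0\) for every \(k\). Claim~\ref{clm:theta} now yields
\[
\sum_{k=0}^{s}b_{k}d_{k}=\sum_{k=0}^{s}\gamma_{k}\theta_{k}d_{k}\ge\gamma_{j}\sum_{k=0}^{s}\theta_{k}d_{k}\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:local}, the family \(\cF\) is \(s\)-local and Sperner. If \(2s-1\le n\le2s+1\), then Sperner's theorem gives \(\abs{\cF}\le\binom{n}{\lfloor n/2\rfloor}=\binom{n}{s}\), and both estimates follow. So assume that \(n\ge2s+2\), and take \(w\) from Proposition~\ref{prop:choice}. Multiplying the inequality of Theorem~\ref{thm:lym} by \(2^{w}\) and applying Lemma~\ref{lem:identities}, we obtain
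\begin{equation}\label{eq:master}
\sum_{A\in\cF}\sum_{k=0}^{w}\bigl(g_{k}(\abs{A})+g_{k}(n-\abs{A})\bigr)\le\binom{n}{s}\Bigl(\sum_{k=0}^{s}g_{k}(s)+\sum_{k=0}^{w}g_{k}(n-s)\Bigr).
\end{equation}

Let \(1\le k\le s\), and consider the function that equals \((x)_{k}\) for \(x\ge k-1\) and zero for \(x\le k-1\). On \([k-1,\infty)\) it is a product of nonnegative increasing linear functions, and it vanishes at \(k-1\), so it is convex on \(\mathbb{R}\). It agrees with \((x)_{k}\) at all nonnegative integers and at \(n/2\). Consequently,
\[
g_{k}(r)+g_{k}(n-r)\ge2g_{k}(n/2)=b_{k}
\]
for every integer \(0\le r\le n\). For \(k=0\) this holds with equality. Combining it with \eqref{eq:master}, \eqref{eq:products}, and Proposition~\ref{prop:choice} gives
\[
\abs{\cF}\sum_{k=0}^{w}b_{k}\le\frac12\binom{n}{s}\Bigl(\sum_{k=0}^{s}b_{k}a_{k}+\sum_{k=0}^{w}b_{k}M_{k}\Bigr)\le\frac{e}{2}\binom{n}{s}\sum_{k=0}^{w}b_{k}.
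\]
This is the first estimate.

If \(n+1\le3s\), then \(\binom{n+1}{s}=\frac{n+1}{n+1-s}\binom{n}{s}\ge\frac32\binom{n}{s}\), so the second estimate follows from the first. If \(n\ge3s\), then \(\binom{n}{i-1}\le\frac12\binom{n}{i}\) for all \(i\le s\). In that case Theorem~\ref{thm:lym} with \(w=1\) gives
\[
\abs{\cF}\le\sum_{i\ge0}\binom{n}{s-2i}\le\binom{n}{s}+\frac23\binom{n}{s-1}<\binom{n+1}{s}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:differences}}
We remove two points of the ground set at a time. This operation does not lead from families to families, so we work with spaces of functions. For a finite set \(X\), a function \(u:2^{X}\to\FF\), and \(T\subseteq X\), put
\[
m_{T}(u)=\sum_{T\subseteq A\subseteq X}u(A).
\]
Call a linear space \(E\) of such functions \emph{\(s\)-rigid} if the following holds for every \(u\in E\) and every \(S\subseteq X\): if \(m_{T}(u)=0\) for all \(T\subseteq X\setminus S\) with \(\abs{T}\le s\), then \(u(A)=0\) whenever \(S\subseteq A\) or \(S\cap A=\varnothing\). For \(S=\varnothing\) the conclusion says that \(u=0\).

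\begin{prop}\label{prop:rigid}
Let \(s\ge0\) and \(\abs{X}=n\ge2s\). Every \(s\)-rigid space \(E\) of functions on \(2^{X}\) satisfies \(\dim E\le\sum_{k\ge0}\binom{n}{s-3k}\).
\end{prop}

\begin{proof}
We use induction on \(s\). If \(s=0\), then \(u\mapsto m_{\varnothing}(u)\) is injective on \(E\), so \(\dim E\le1\).

Let \(s\ge1\). Choose distinct \(i,j\in X\), put \(Y=X\setminus\{i,j\}\), and define
\[
E_{0}=\{u\in E:m_{T}(u)=0\text{ for all }T\subseteq Y\text{ with }\abs{T}\le s\}.
\]
The codimension of \(E_{0}\) in \(E\) is at most \(\sum_{k=0}^{s}\binom{n-2}{k}\). For \(u\in E_{0}\), define \(u':2^{Y}\to\FF\) by \(u'(B)=u(B\cup\{i\})\).

\begin{claim}\label{clm:reduction}
The linear map \(u\mapsto u'\) is injective on \(E_{0}\), and its image is \((s-1)\)-rigid.
\end{claim}

\begin{poc}
Let \(u\in E_{0}\). Rigidity of \(E\) with \(S=\{i,j\}\) shows that \(u\) is supported on sets containing exactly one of \(i\) and \(j\). For \(T\subseteq Y\) with \(\abs{T}\le s\), this gives \(m_{T\cup\{i\}}(u)+m_{T\cup\{j\}}(u)=m_{T}(u)=0\), and hence
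\begin{equation}\label{eq:moments}
m_{T\cup\{i\}}(u)=m_{T}(u'),\qquad m_{T\cup\{j\}}(u)=-m_{T}(u'),\qquad m_{T\cup\{i,j\}}(u)=0.
\end{equation}
Now let \(S\subseteq Y\), and suppose that \(m_{T}(u')=0\) for all \(T\subseteq Y\setminus S\) with \(\abs{T}\le s-1\). Take \(R\subseteq X\setminus S\) with \(\abs{R}\le s\). If \(R\subseteq Y\), then \(m_{R}(u)=0\) because \(u\in E_{0}\). Otherwise \(\abs{R\cap Y}\le s-1\), and \(m_{R}(u)=0\) by \eqref{eq:moments}. Since \(E\) is \(s\)-rigid, \(u\) vanishes on every set that contains \(S\) or is disjoint from \(S\). As \(i\notin S\), the same is true of \(u'\). Thus the image is \((s-1)\)-rigid.

If \(u'=0\), the same argument with \(S=\varnothing\) gives \(u=0\).
\end{poc}

Since \(n-2\ge2(s-1)\), Claim~\ref{clm:reduction} and the induction hypothesis give
\[
\dim E\le\sum_{k=0}^{s}\binom{n-2}{k}+\sum_{k\ge0}\binom{n-2}{s-1-3k}.
\]
The right side is the coefficient of \(y^{s}\) in the formal power series
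\[
(1+y)^{n-2}\left(\frac{1}{1-y}+\frac{y}{1-y^{3}}\right)=(1+y)^{n-2}\,\frac{1+2y+y^{2}}{1-y^{3}}=\frac{(1+y)^{n}}{1-y^{3}},
\]
and this coefficient equals \(\sum_{k\ge0}\binom{n}{s-3k}\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:differences}]
Let \(E\) be the space of functions \(2^{[n]}\to\FF\) that vanish outside \(\cF\), so \(\dim E=\abs{\cF}\). By Proposition~\ref{prop:rigid}, it suffices to show that \(E\) is \(s\)-rigid. Take \(u\in E\) and \(S\subseteq[n]\) such that \(m_{T}(u)=0\) for all \(T\subseteq[n]\setminus S\) with \(\abs{T}\le s\). Expanding in monomials, we get
\begin{equation}\label{eq:orthogonal}
\sum_{B\in\cF}u(B)f(\one_{B})=0
\end{equation}
for every polynomial \(f\) of degree at most \(s\) in the variables indexed by \([n]\setminus S\).

Let \(A\in\cF\). If \(S\cap A=\varnothing\), apply \eqref{eq:orthogonal} to \(f_{A}\). If \(S\subseteq A\), apply it to \(h(1-x_{1},\ldots,1-x_{n})\), where \(h\) is the polynomial attached to the member \([n]\setminus A\) of \(\cF^{c}\). In both cases the polynomial is nonzero at \(\one_{A}\) and vanishes at all other members of \(\cF\), so \(u(A)=0\). This proves the bound.

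It remains to verify the two special cases. Taking complements interchanges \(\abs{A\setminus B}\) and \(\abs{B\setminus A}\), so each hypothesis passes from \(\cF\) to \(\cF^{c}\), and it is enough to show that it implies \(s\)-locality. For condition (a) this is Lemma~\ref{lem:local}. If \(s+1\) is a power of a prime \(p\), we work over \(\FF_{p}\) and take
\[
f_{A}=\sum_{T\subseteq A,\ \abs{T}\le s}\ \prod_{i\in T}(x_{i}-1).
\]
Then \(f_{A}(\one_{A})=1\). For \(B\in\cF\setminus\{A\}\), the number \(a=\abs{A\setminus B}\) is not divisible by \(s+1\), and
\[
f_{A}(\one_{B})=\sum_{k=0}^{s}(-1)^{k}\binom{a}{k}=(-1)^{s}\binom{a-1}{s}.
\]
All base-\(p\) digits of \(s\) equal \(p-1\), while \(a-1\not\equiv s\pmod{s+1}\). By Lucas' theorem, the last binomial coefficient vanishes in \(\FF_{p}\).
\end{proof}

\end{document}
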